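\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Meson Spectral Functions on Both Sides of the Pion Superfluid Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary of the pion superfluid and the meson spectral functions in both phases are studied analytically in the two-flavor quark-meson model. The real-time flow equations of the functional renormalization group are extended into the superfluid so that the potential and the two-point functions give the same boundary. The Goldstone mode, the onset at half the pion pole mass and a neutral pion pole at $2\mu_I$ are then exact in the presence of meson loops. Sum rules free of any truncation bound the soft mode two-point function and the weight of the neutral pole. For light quarks the boundary and the low energy spectra are obtained in closed form to all orders in the couplings, and the neutral pion splits into two modes in the hot superfluid. For massless lattice QCD, a determinant inequality shows that the pion condensate is never smaller than the chiral condensate.
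\end{abstract}
\maketitle

\section{Introduction}
\label{s1}

Quantum Chromodynamics (QCD) at finite isospin chemical potential $\mu_I$ has no sign problem and is a natural testing ground for theories of dense matter. At zero temperature charged pions condense at $\mu_I=m_\pi/2$, and the condensate changes from BEC to BCS type as the density grows~\cite{Son2001}. The boundary of this superfluid at finite temperature has been determined on the lattice~\cite{Brandt2018}, in the Nambu--Jona-Lasinio model~\cite{He2005} and in the quark-meson model~\cite{Kamikado,Brandt2025,Gao}. Several scenarios for its shape in the chiral limit are discussed in Ref.~\cite{Brandt2025}, where a mean field calculation finds that it ends at the chiral transition.

The collective modes inside the superfluid are known mainly from the random phase approximation (RPA)~\cite{He2005,Xia,Gao}. Besides the Goldstone mode there is a neutral pion at energy $2\mu_I$, which is a massive Goldstone boson protected by symmetry~\cite{Nicolis,Watanabe}.

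Meson fluctuations can be included with the functional renormalization group (FRG)~\cite{Wetterich} continued to real time~\cite{Kamikado,Tripolt}. Wang and Zhuang~\cite{Wang} applied this method to the normal phase. They followed the broadening of the soft mode through the BEC-BCS crossover, and found that the boundary defined by this mode lies sizeably above the one defined by the potential. The two curves were computed with separately fitted parameters, and the two-point functions in the superfluid were not treated. A related mismatch occurs in Ref.~\cite{Kamikado}, where the pole mass and the onset of condensation differ by up to $3\%$. Among recent FRG studies of related systems, the Silver Blaze property is only approximate in Ref.~\cite{Fejos}, and the fluctuations of the condensing field are left out in Ref.~\cite{Mire}.

A continuous transition has only one boundary. In this paper we complete the truncation of Ref.~\cite{Wang} so that it covers both phases and the mismatches vanish identically. We then use the same symmetry to obtain results on the boundary and the spectra which hold beyond any truncation.

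The flow equations and their Ward identities are derived in Section~\ref{s2}, and the exact sum rules in Section~\ref{s3}. Section~\ref{s4} contains the phase boundary, the spectra for light quarks and the inequality for QCD. Section~\ref{s5} is a summary.

\section{Flow Equations}
\label{s2}

We write $\phi=(\phi_0,\phi_1,\phi_2,\phi_3)$ for the scalar and the three pion fields, $P_a$ for their momenta, and $\mu=2\mu_I>0$ for the pion chemical potential. The grand canonical Hamiltonian of the model is
\begin{equation}
\label{K}
K=\int d^3x\left[\frac12P^2+\frac12(\nabla\phi)^2+U_\Lambda(\phi^2)+\psi^\dagger\left(-i\bm\alpha\cdot\nabla+g\phi_aY_a\right)\psi-c\phi_0\right]-\mu L_{12}
\end{equation}
with $Y_0=\gamma^0$, $Y_i=i\gamma^0\gamma_5\tau_i$ and $c>0$. The $O(4)$ charges $L_{ab}=-L_{ba}$ include the quark contribution and satisfy
\begin{equation}
\label{alg}
[L_{ab},\phi_c]=i(\delta_{ac}\phi_b-\delta_{bc}\phi_a),
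\end{equation}
and each index of $L_{cd}$ transforms in the same way. The isospin density is $n=\langle L_{12}\rangle/V$, and the chiral and pion condensates are defined by $\langle\phi\rangle=(\sigma,\Delta,0,0)$.

All two-point functions $\Gamma_{ab}(z)$ are taken at zero three-momentum and complex energy $z$. With $G=\Gamma^{-1}$, the spectral functions are $\rho(\omega)=\text{Im}\,G(\omega+i0)/\pi$. The neutral pion does not mix with the other mesons, so $\Gamma_{\pi_0}=\Gamma_{33}$. In the normal phase $\Gamma_{\pi_+}=e^\dagger\Gamma e$ with $e=(0,1,i,0)/\sqrt2$, and we use the abbreviation $\nu=\omega+\mu$.

Following Ref.~\cite{Wang}, we insert on the right-hand side of the flow equation an action with constant $g$ and an $O(4)$ symmetric potential $U_k(\phi^2)$, and use the three-dimensional optimized regulators~\cite{Litim}. We evaluate it, however, on a spatially uniform background with arbitrary direction and time dependence, and derive both the potential and the two-point functions from this one functional. Every mode with momentum below $k$ has the regulated momentum $q=k$ and is governed by
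\begin{equation}
\label{mode}
{\cal K}={\cal H}(\phi)-\mu\ell_{12},\qquad
{\cal H}=\frac12p_ap_a+\frac12x_a\left(q^2\delta_{ab}+U_{ab}\right)x_b+\zeta^\dagger\left(q\alpha_3+g\phi_aY_a\right)\zeta .
\end{equation}
Here $x_a$ and $p_a$ describe four oscillators, $\zeta$ is the quark mode, and $\ell_{ab}$ are their $O(4)$ generators. Subscripts on $U$ and ${\cal H}$ denote derivatives with respect to the background $\phi$.

Since the density of these modes is $k^3/6\pi^2$, the flow equations for the thermodynamic potential and the two-point functions read
\begin{equation}
\label{flow}
\partial_k\Omega_k=\frac{k^3}{6\pi^2}\,\partial_qW\Big|_{q=k},\qquad
\partial_k\Gamma_{k,ab}(z)=\frac{k^3}{6\pi^2}\,\partial_q\Pi_{ab}(z)\Big|_{q=k},
\end{equation}
where $W=-T\ln\text{Tr}\,e^{-{\cal K}/T}$, and second order perturbation theory in the background gives
\begin{equation}
\label{Pi}
\Pi_{ab}(z)=\langle{\cal H}_{ab}\rangle-\sum_{ij}(w_i-w_j)\frac{\langle i|{\cal H}_a|j\rangle\langle j|{\cal H}_b|i\rangle}{\omega_{ji}-z}.
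\end{equation}
The sum runs over the eigenstates of ${\cal K}$, with Boltzmann weights $w_i$ and energy differences $\omega_{ji}={\cal K}_j-{\cal K}_i$. Closed expressions for $W$ and $\Pi$ in both phases are given in the Appendix. The initial conditions are
\begin{equation}
\label{init}
\Omega_\Lambda=U_\Lambda-\frac{\mu^2}{2}(\phi_1^2+\phi_2^2)-c\phi_0,\qquad
\Gamma_{\Lambda,ab}=U_{\Lambda,ab}-\left[(z+\mu\hat I)^2\right]_{ab},
\end{equation}
where the isospin matrix $\hat I$ has the nonzero elements $\hat I_{21}=-\hat I_{12}=i$. The system is closed by $U_k(\sigma^2)=\Omega_k(\sigma,0)+c\sigma$.

At $\Delta=0$ this is the normal phase truncation of Ref.~\cite{Wang}. At $\Delta\ne0$ the potential $\Omega_k(\sigma,\Delta)$ differs from the two-invariant potential of Refs.~\cite{Kamikado,Wang}. The equations are defined when the oscillators are stable. A sufficient condition, which we assume, is $E_\pi,E_\sigma>\mu$, where
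\begin{equation}
E_\pi^2=q^2+2U_k',\qquad E_\sigma^2=E_\pi^2+4\phi^2U_k'',\qquad E_q^2=q^2+m_q^2,\qquad m_q=g\sigma,
\end{equation}
and primes denote derivatives with respect to $\phi^2$.

We now derive the Ward identities directly at real energy. Let $\ell$ be a complex combination of generators with $[\ell,x_a]=t_{ab}x_b$ and $[\ell_{12},\ell]=s\ell$, and put $v=t\phi$. The invariance of ${\cal H}$ under a joint rotation of the modes and the background, and its derivative with respect to $\phi_a$, give
\begin{equation}
\label{cov}
[{\cal H},\ell]=v_b{\cal H}_b,\qquad [{\cal H}_a,\ell]={\cal H}_{ab}v_b+t_{ba}{\cal H}_b .
\end{equation}
The first relation means
\begin{equation}
\label{me}
\langle j|v_b{\cal H}_b|i\rangle=(\omega_{ji}+s\mu)\langle j|\ell|i\rangle .
\end{equation}
In $\Pi_{ab}(z)v_b$ this factor cancels the denominator when $z\to-s\mu$. The sum in (\ref{Pi}) then becomes $\langle[{\cal H}_a,\ell]\rangle$, except that the terms with $\omega_{ji}=-s\mu$ are missing. These terms vanish for $s=0$ because $w_i=w_j$. For any $s$ they vanish after contraction with $v_a^*$, because of (\ref{me}). Using the second relation in (\ref{cov}) and $\langle{\cal H}_b\rangle=\partial_bW$, we have in both cases
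\begin{equation}
\label{ward0}
\Pi_{ab}(-s\mu)v_b=-t_{ba}\,\partial_bW .
\end{equation}

We apply this to $\ell_{12}$, $\ell_{13}-i\ell_{23}$ and $\ell_{01}+i\ell_{02}$, which have $s=0,-1$ and $1$. The corresponding vectors are $v_a=-i\Delta\delta_{a2}$, $v_a=-i\Delta\delta_{a3}$ and, in the normal phase, $v=-i\sqrt2\sigma e$. The resulting relations hold for every $q$, and the initial conditions (\ref{init}) obey the same ones. Therefore, at every scale,
\begin{eqnarray}
\label{ward}
\Delta\,\Gamma_{k,a2}(0)&=&\delta_{a2}\,\partial_\Delta\Omega_k,\nonumber\\
\Delta\,\Gamma_{k,\pi_0}(\mu)&=&\partial_\Delta\Omega_k,\nonumber\\
\sigma\,\Gamma_{k,\pi_+}(-\mu)&=&\partial_\sigma\Omega_k+c\qquad(\Delta=0).
\end{eqnarray}

From now on we take $k=0$ and the minimum of $\Omega$. In the superfluid the first line is the Goldstone theorem, and the second gives an undamped neutral pion at $\omega=2\mu_I$ at any temperature. Dividing the first line by $\Delta$ and letting $\Delta\to0$ at fixed $\sigma$ gives
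\begin{equation}
\label{one}
\Gamma_{\pi_+}(0)=2\,\frac{\partial\Omega}{\partial\Delta^2}\bigg|_{\Delta=0}.
\end{equation}
The soft mode thus becomes massless exactly where the potential becomes unstable, and the two definitions of a continuous boundary coincide.

At $T=0$ and $\Delta=0$ the ground state of ${\cal K}$ is the Fock vacuum as long as $E_\pi>\mu$ and $E_q>\mu_I$. The flow is then solved by the vacuum potential, and $\mu$ only shifts the energies of the charged excitations in (\ref{Pi}). For this solution $\sigma$ is constant, $n=0$ and $\Gamma_{\pi_+}(\omega)=\Gamma_\pi^{\rm vac}(\omega+\mu)$. By (\ref{one}), the instability sets in exactly when $2\mu_I$ reaches the vacuum pole mass.

The weight of the neutral pole also follows. For $\Delta\neq0$ and $U_k''\ne0$ the generator $\ell=\ell_{13}-i\ell_{23}$ has no transition at $\omega_{ji}=\mu$, see the Appendix. Equations (\ref{Pi}) and (\ref{me}) then give
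\begin{equation}
\Delta^2\,\partial_z\Pi_{33}(\mu)=-\langle[\ell^\dagger,\ell]\rangle=-2\langle\ell_{12}\rangle=2\,\partial_\mu W .
\end{equation}
After integration the pole contributes $(\Delta^2/2n)\,\delta(\omega-\mu)$ to $\rho_{\pi_0}$, where $n=-\partial_\mu\Omega$ is taken at fixed $U_k$.

\section{Sum Rules}
\label{s3}

We next drop the truncation and work with the full Hamiltonian (\ref{K}). We assume only that the cutoff respects the $O(4)$ algebra and the canonical commutators. In this section $w_i$, $\omega_{ji}$ and $X_{ji}=\langle j|X|i\rangle$ refer to the eigenstates of $K$ in a volume $V$. The spectral function of an operator $X$ is $\sum_{ij}(w_i-w_j)|X_{ji}|^2\delta(\omega-\omega_{ji})$. As in Bogoliubov's inequality~\cite{Wagner}, the tool is the positive semidefinite form
\begin{equation}
\label{form}
(X,X')=\langle[X^\dagger,[K,X']]\rangle=\sum_{ij}(w_i-w_j)\,\omega_{ji}\,X_{ji}^*X'_{ji}.
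\end{equation}

For the soft mode in the normal phase we take $A=\int d^3x\,(\phi_1+i\phi_2)/\sqrt{2V}$ and the axial charge $Q=(L_{01}+iL_{02})/\sqrt{2V}$. From (\ref{alg}),
\begin{equation}
[K,Q]=-\mu Q+icA,\qquad \langle[Q^\dagger,A]\rangle=-i\sigma,\qquad \langle[Q^\dagger,Q]\rangle=-n,
\end{equation}
so that $(Q,Q)=c\sigma+\mu n$ and $(A,Q)=-i\mu\sigma$. The canonical commutator gives $(A,A)=1$. Inserting $(\omega_{ji}+\mu)Q_{ji}=icA_{ji}$ into $\langle[Q^\dagger,A]\rangle$ and $(Q,Q)$, we find
\begin{equation}
\label{soft}
\int d\omega\,\frac{\rho_{\pi_+}(\omega)}{\omega+\mu}=\frac{\sigma}{c},\qquad
\int d\omega\,\frac{\omega\rho_{\pi_+}(\omega)}{(\omega+\mu)^2}\le\frac{c\sigma+\mu n}{c^2}.
\end{equation}
The inequality arises from dropping the nonnegative terms with $\omega_{ji}=-\mu$. The first relation extends the chiral sum rule of Ref.~\cite{Brandt2014} to finite density. Since $\omega\rho\ge0$, the second forces a continuous spectral function to vanish at $\omega=-2\mu_I$, however strongly the soft mode is damped.

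The Schwarz inequality gives $|\langle[X^\dagger,A]\rangle|^2\le G_{\pi_+}(0)\,(X,X)$. For $X=Q+i\mu\sigma A$ the left side is $\sigma^2$, and $(X,X)=c\sigma+\mu n-\mu^2\sigma^2$. Hence
\begin{equation}
\label{bound}
\Gamma_{\pi_+}(0)\le\frac{c}{\sigma}-\mu^2+\frac{\mu n}{\sigma^2}.
\end{equation}
The first two terms are the value obtained from the pion curvature mass $\sqrt{c/\sigma}$. All fluctuations together can stabilize the normal phase beyond this value by at most $\mu n/\sigma^2$, which vanishes at zero temperature.

In the superfluid we add a source $-\lambda\int d^3x\,\phi_1$ with $\lambda>0$ to $K$, and take $B=\int d^3x\,\phi_3/\sqrt V$ and $J=(L_{13}-iL_{23})/\sqrt{2V}$. They satisfy
\begin{equation}
[K,J]=\mu J+\frac{i\lambda}{\sqrt2}B,\qquad \langle[J^\dagger,B]\rangle=-\frac{i\Delta}{\sqrt2},\qquad \langle[J^\dagger,J]\rangle=n,
\end{equation}
and thus $(J,J)=\mu n+\lambda\Delta/2$ and $(B,J)=i\mu\Delta/\sqrt2$, while $(B,B)=1$.

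We split the sum (\ref{form}) for $(B,J)$ into the window $|\omega_{ji}-\mu|\le\epsilon$ and the rest. Outside the window $|J_{ji}|\le\lambda|B_{ji}|/(\sqrt2\epsilon)$, so this part has modulus at most $\lambda/(\sqrt2\epsilon)$. Applying the Schwarz inequality inside the window, we obtain for $\lambda<\epsilon\mu\Delta$
\begin{equation}
\int_{\mu-\epsilon}^{\mu+\epsilon}d\omega\,\omega\rho_{\pi_0}(\omega)\ge\frac{(\mu\Delta-\lambda/\epsilon)^2}{2\mu n+\lambda\Delta}.
\end{equation}
We now take $V\to\infty$, then $\lambda\to0$ and finally $\epsilon\to0$. At any temperature in the superfluid, the exact $\rho_{\pi_0}$ contains a term $R\,\delta(\omega-2\mu_I)$ with
\begin{equation}
\label{weight}
R\ge\frac{\Delta^2}{2n}.
\end{equation}
The position of this pole is the known one~\cite{Nicolis,Watanabe}. Equation (\ref{weight}) bounds its weight by equilibrium quantities alone.

The relation $[K,L_{03}]=ic\sqrt VB$ gives $\int d\omega\,\rho_{\pi_0}/\omega=\sigma/c$ in the same way as (\ref{soft}), and $(B,B)=1$ means $\int d\omega\,\omega\rho_{\pi_0}=1$. Both integrands are nonnegative and even, so $2R/\mu\le\sigma/c$ and $2R\mu\le1$. Together with (\ref{weight}),
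\begin{equation}
\label{cond}
c\,\Delta^2\le\mu\,n\,\sigma,\qquad \mu\,\Delta^2\le n .
\end{equation}
Both are equalities in the classical meson theory, where $\sigma=c/\mu^2$ and $n=\mu\Delta^2$. The first limits how fast the chiral condensate can melt. In particular, the BCS side of the crossover, $m_q<\mu_I$, can be reached only if $\mu^2n>2gc\Delta^2$.

\section{Analytical Treatment and Results}
\label{s4}

We first determine the origin of the shift of the boundary. We write the integrated flow as ${\cal F}[X]=-\int_0^\Lambda dk\,(k^3/6\pi^2)\,\partial_qX|_{q=k}$. The last line of (\ref{ward}) eliminates all tadpole terms from the soft mode two-point function,
\begin{equation}
\label{gplus}
\Gamma_{\pi_+}(\omega)=\frac c\sigma-\nu^2-{\cal F}\left[b(\nu)-b(0)\right],
\end{equation}
where the loop function $b$ is given in the Appendix. Setting $\omega=0$, we find the boundary
\begin{equation}
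\label{boundary}
\frac c\sigma=4\mu_I^2\left(1+Z_\psi+Z_\phi\right)
\end{equation}
with
\begin{eqnarray}
\label{Z}
Z_\psi&=&{\cal F}\left[T\sum_{\omega_F}\frac{4N_cg^2}{(\omega_F^2+E_q^2-\mu_I^2)^2+4\mu_I^2\omega_F^2}\right],\nonumber\\
Z_\phi&=&{\cal F}\left[T\sum_{\omega_B}\frac{4U_k''\,(3\omega_B^2-E_\pi^2+\mu^2)}{(\omega_B^2+E_\sigma^2)\left[(\omega_B^2+E_\pi^2-\mu^2)^2+4\mu^2\omega_B^2\right]}\right],
\end{eqnarray}
where $\omega_F$ and $\omega_B$ are fermionic and bosonic Matsubara frequencies. The criterion based on the curvature mass corresponds to $Z_\psi=Z_\phi=0$.

The quark term has no explicit dependence on $k$, so a partial integration gives ${\cal F}[X]=\int_0^\Lambda dq\,q^2[X(q)-X(\Lambda)]/2\pi^2$. With $y_q=\omega_F^2+E_q^2-\mu_I^2$, each term of $X(q)-X(\Lambda)$ has the sign of $y_\Lambda^2-y_q^2=(\Lambda^2-q^2)(y_\Lambda+y_q)$. Therefore $Z_\psi>0$ at all temperatures for $\mu_I<\Lambda/\sqrt2$. In contrast, the $\omega_B=0$ term of $Z_\phi$ is $-{\cal F}[4TU_k''/(E_\sigma^2(E_\pi^2-\mu^2))]$, which is negative when $U_k''>0$. At equal parameters, the quark loop thus always favors the superfluid, while the static meson fluctuations oppose it.

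The size of the quark term can be compared with Ref.~\cite{Wang}. For $T=0$ and $\mu_I\to0$ we have $Z_\psi=(N_cg^2/2\pi^2)(\text{artanh}\,x-x-x^3/3)$ with $x=\Lambda/\sqrt{\Lambda^2+m_q^2}$. Their values $g=3.2$, $m_q=300$ MeV and $\Lambda=900$ MeV give $1+Z_\psi\approx1.91$, close to the ratio $c/(f_\pi m_\pi^2)\approx1.94$ of their full fit to the pole mass.

We now turn to light quarks, for which the problem can be solved without truncation. We fix a temperature $T>0$ below the chiral transition, and let $c\to0$ with $\mu^2$ and $\omega^2$ of order $c$. We rely on the standard assumption of chiral hydrodynamics~\cite{Son2000,Son2002}, that the relevant slow variables are the direction $u=\phi/|\phi|$ and the densities $n_{ab}$ of the charges $L_{ab}$. Dissipation is of higher order in this expansion.

The input consists of the condensate $\Sigma(T)$ and the axial and vector isospin susceptibilities $\chi_A(T)$ and $\chi_V(T)$, all taken in the chiral limit at $\mu=0$. To leading order, symmetry fixes the free energy density in an external field $h$,
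\begin{equation}
F=\frac{n_{ab}n_{ab}}{4\chi_V}+\frac12\left(\frac1{\chi_A}-\frac1{\chi_V}\right)\sum_b(u_an_{ab})^2-\Sigma\,h\cdot u-\mu n_{12},
\end{equation}
with $h=(c,0,0,0)$ in equilibrium. The algebra (\ref{alg}) gives the equations of motion
\begin{equation}
\label{eom}
\chi_AD_tu_b=u_an_{ab},\qquad D_tn_{ab}=\Sigma\,(u_ah_b-u_bh_a),
\end{equation}
where $D_t=\partial_t-i\mu\hat I$ and $\hat I$ acts on every index. For $h=0$ these are the uniform equations of Son~\cite{Son2000}, who noted their connection with pion condensation. We solve them with the quark mass included.

Minimizing $F$ over the densities at $u=(C,S,0,0)$, with $C=\cos\alpha$ and $S=\sin\alpha$, we get
\begin{equation}
\label{eq}
n=n_{12}=\mu(\chi_VC^2+\chi_AS^2),\qquad n_{02}=\mu(\chi_A-\chi_V)SC,\qquad F=-c\Sigma C-\frac12\mu n .
\end{equation}
For $\chi_A>\chi_V$ the minimum leaves $\alpha=0$ continuously at
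\begin{equation}
\label{muc}
\mu_c^2(T)=\frac{c\Sigma}{\chi_A-\chi_V}=\frac{m_T^2}{\kappa},\qquad \kappa=1-\frac{\chi_V}{\chi_A},
\end{equation}
where $m_T=\sqrt{c\Sigma/\chi_A}$ is the thermal pion pole mass at $\mu=0$~\cite{Son2002}. Beyond this point $C=\mu_c^2/\mu^2$, $\sigma=\Sigma C$ and $\Delta=\Sigma S$.

Equation (\ref{muc}) is the analogue of the spin-flop field of an antiferromagnet~\cite{Keffer}. It shows that at finite temperature the boundary is set neither by the curvature mass nor by $m_T$. For example, for $m_\pi\ll T\ll f_\pi$ one has $\Sigma\propto1-T^2/8f_\pi^2$ and $\chi_A=f_\pi^2-T^2/6$~\cite{Gasser}, and the pion gas gives $\chi_V=T^2/3$. Then $\mu_c^2=m_\pi^2(1+3T^2/8f_\pi^2)$, a shift nine times that of $m_T^2$.

In the normal phase we linearize (\ref{eom}) in $u_-=u_1-iu_2$, $n_-=n_{01}-in_{02}$ and $h_-=h_1-ih_2$. The result is $-i\nu\chi_Au_-=n_--inu_-$ and $-i\nu n_-=\Sigma(h_--cu_-)$. Eliminating $n_-$ yields
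\begin{equation}
\label{gsoft}
\Gamma_{\pi_+}=\frac{c\Sigma+\chi_V\mu\nu-\chi_A\nu^2}{\Sigma^2},\qquad
\rho_{\pi_+}=\frac{\Sigma^2\left[\delta(\nu-\nu_+)-\delta(\nu-\nu_-)\right]}{\sqrt{\chi_V^2\mu^2+4\chi_Ac\Sigma}},
\end{equation}
where $\nu_+>0>\nu_-$ are the zeros of $\Gamma_{\pi_+}$. The soft mode energy $\nu_+-\mu$ vanishes at (\ref{muc}), and the two poles saturate both relations in (\ref{soft}).

In the superfluid the neutral components of (\ref{eom}) are
\begin{equation}
\chi_A\dot u_3=Cn_{03}+Sn_{13},\qquad \dot n_{03}=\Sigma(Ch_3-cu_3),\qquad \dot n_{13}-\mu n_{23}=\Sigma Sh_3,\qquad \dot n_{23}+\mu n_{13}=0 .
\end{equation}
The last two give $\dot n_{13}=\Sigma Sh_3\,\omega^2/(\omega^2-\mu^2)$. Inserting this into the time derivative of the first, we find
\begin{equation}
G_{\pi_0}=\frac{\Sigma u_3}{h_3}=\frac{\Sigma^2}{\chi_A}\,\frac{\omega^2-\mu^2C^2}{(\omega_0^2-\omega^2)(\omega^2-\mu^2)},\qquad \omega_0^2=\frac{c\sigma}{\chi_A}.
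\end{equation}
From (\ref{eq}) and (\ref{muc}) we have $\chi_A(\mu^2-\omega_0^2)=\mu n$, so that for $\omega>0$
\begin{equation}
\label{two}
\rho_{\pi_0}=\frac{\Delta^2}{2n}\,\delta(\omega-\mu)+\frac{\chi_V}{\chi_A}\,\frac{\mu\sigma^2}{2n\omega_0}\,\delta(\omega-\omega_0),\qquad \omega_0=m_T\,\frac{\mu_c}{\mu}.
\end{equation}

The neutral pion therefore has two peaks in the hot superfluid. The upper one saturates (\ref{weight}). It starts with zero weight at the boundary and is not the continuation of the normal phase $\pi_0$. That continuation is the lower peak, whose energy decreases as $1/\mu_I$. Its weight is proportional to $\chi_V$, which explains its absence from the zero temperature spectrum. To our knowledge this mode has not been reported. Its derivation requires $\mu$ to be small compared with the collision rates.

For the remaining components we put $\theta=\delta\alpha$, and denote by $h_\theta$ the source along $(-S,C,0,0)$. Linearizing (\ref{eom}) around (\ref{eq}) gives
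\begin{eqnarray}
&&n_{01}=\chi_A(\dot\theta-\kappa\mu Cu_2),\qquad C\delta n_{02}+S\delta n_{12}=\chi_A(\dot u_2+\kappa\mu C\theta),\nonumber\\
&&\dot n_{01}-\mu\,\delta n_{02}=\Sigma(h_\theta-cC\theta),\qquad \delta\dot n_{02}+\mu n_{01}=\Sigma(Ch_2-cu_2),\qquad \delta\dot n_{12}=\Sigma Sh_2 .
\end{eqnarray}
With $c\Sigma=\kappa\chi_A\mu^2C$, the first and fourth equations give $\delta\dot n_{02}=\Sigma Ch_2-\mu\chi_A\dot\theta$. Eliminating the densities from the second and third, we obtain the two-point function of $(\Sigma\theta,\Sigma u_2)$ at $\omega\ne0$,
\begin{equation}
\Gamma=\frac{\chi_A}{\Sigma^2}\left(\begin{array}{cc}
\mu^2S^2-\omega^2 & i(1+\kappa)\mu C\omega\\
-i(1+\kappa)\mu C\omega & -\omega^2
\end{array}\right).
\end{equation}
Its zeros are the Goldstone mode and a mode at $\omega^2=\mu^2[S^2+(1+\kappa)^2C^2]$. The matrix joins (\ref{gsoft}) continuously at the boundary, and for $\kappa=1$ it reproduces the zero temperature spectrum~\cite{Son2001}.

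It remains to discuss the sign of $\chi_A-\chi_V$, which symmetry does not fix. In QCD it can be constrained by an argument in the spirit of the inequalities of Refs.~\cite{Witten,Son2001}. We use the staggered lattice formulation of Ref.~\cite{Brandt2018}, with quark mass $m$ and pion source $\lambda$. Its weight is $\det[(D+m)^\dagger(D+m)+\lambda^2]^{1/4}$ times a positive factor independent of $m$ and $\lambda$. The massless Dirac operator $D=D(\mu_I)$ anticommutes with $\eta_5$, where $\eta_5=\eta_5^\dagger=\eta_5^{-1}$.

Define $M(x)=D^\dagger D+m^2+\lambda^2+x(D+D^\dagger)$. The matrix in the weight is $M(m)\ge0$, and $M(-m)=\eta_5M(m)\eta_5$ has the same eigenvalues. Since $M(0)$ is their average and $\ln\det$ is concave on positive matrices, $\det M(m)\le\det M(0)$ for every gauge field. But $M(0)$ is the matrix for zero mass and source $\sqrt{m^2+\lambda^2}$. The pressure therefore satisfies
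\begin{equation}
\label{qcd}
p(m,\lambda)\le p\left(0,\sqrt{m^2+\lambda^2}\right)
\end{equation}
for all $T$, $\mu_I$, volumes and lattice spacings.

At $\mu_I=0$ we have $D+D^\dagger=0$, and (\ref{qcd}) is an equality. The second derivatives with respect to $\mu$ at this point thus obey the same inequality. For $\lambda=0$ the left side gives $\chi_V$. The right side gives $\chi_A$, because the chiral rotation which turns the source into a mass turns the isospin charge into an axial charge. Hence $\chi_A\ge\chi_V$. We have not proved that this inequality is strict.

In the chiral limit, the chiral and pion condensates are the slopes at the origin of $p(m,0)$ and $p(0,\lambda)$ in infinite volume. We assume as usual that this limit of the pressure exists and is continuous. Both functions then start from the same value, and (\ref{qcd}) gives
\begin{equation}
\label{ds}
\Delta(T,\mu_I)\ge\sigma(T,\mu_I).
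\end{equation}
The pion condensate therefore survives at least up to the temperature at which the chiral condensate disappears. This excludes, for QCD itself, every scenario in which a chirally broken region without pion condensate remains at $\mu_I>0$, in agreement with the mean field result of Ref.~\cite{Brandt2025}.

\section{Summary}
\label{s5}

We extended the real-time flow equations of the quark-meson model into the pion superfluid. The potential and the two-point functions now give a single boundary, and the Goldstone mode, the pole at $2\mu_I$ and the onset at half the pole mass are exact. The quark loop always shifts the boundary in favor of the superfluid, and the static meson fluctuations act against it.

Beyond the truncation, we bounded the soft mode two-point function, the weight of the neutral pole and the condensates at any temperature and density. At leading order in the quark mass, chiral hydrodynamics gave the boundary (\ref{muc}) and the low energy spectra in both phases, including a second neutral pion mode. For lattice QCD we proved the inequality (\ref{qcd}), which implies $\chi_A\ge\chi_V$ and, in the chiral limit, $\Delta\ge\sigma$.

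We have not integrated the flow equations numerically, and so give no value of the critical temperature at the physical pion mass. As in Ref.~\cite{Wang}, the internal meson lines carry curvature masses. The flow therefore omits the critical fluctuations of the soft mode, which the potential of Ref.~\cite{Kamikado} contains. Including them while keeping the identities (\ref{ward}) exact is left for future work.

\appendix
\section{Loop functions}

The propagator of the oscillators in (\ref{mode}) is
\begin{equation}
\left[E_\pi^2+4U_k''\phi\phi^T-(z+\mu\hat I)^2\right]^{-1}=\sum_r\frac{R^r}{\omega_r-z},
\end{equation}
which defines the residue matrices $R^r$. The eight poles are $\pm E_\pi$ for the neutral pion and the roots of the cubic equation in $z^2$
\begin{equation}
\label{cubic}
(y+4U_k''\sigma^2)\left[(y-\mu^2)^2-4\mu^2z^2\right]+4U_k''\Delta^2\,y\,(y-\mu^2)=0,\qquad y=E_\pi^2-z^2 .
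\end{equation}

For the quarks we write $H_0=q\alpha_3+m_qY_0$ and $H=H_0+g\Delta Y_1-\mu_I\tau_3$. The matrix $\tau_3H_0$ commutes with $H$, and $H^2=E_q^2+g^2\Delta^2+\mu_I^2-2\mu_I\tau_3H_0$. The four doubly degenerate levels and their projectors are therefore
\begin{equation}
\epsilon_r=\pm E_\eta,\qquad E_\eta=\sqrt{(E_q+\eta\mu_I)^2+g^2\Delta^2},\qquad {\cal P}_r=\frac14\left(1-\eta\frac{\tau_3H_0}{E_q}\right)\left(1+\frac H{\epsilon_r}\right)
\end{equation}
with $\eta=\pm1$. In terms of the Bose and Fermi distributions $n_B$ and $n_F$, Wick's theorem gives
\begin{eqnarray}
W&=&T\sum_{\omega_r>0}\ln\left(2\sinh\frac{\omega_r}{2T}\right)-4N_cT\sum_\eta\ln\left(2\cosh\frac{E_\eta}{2T}\right),\nonumber\\
\Pi_{ab}(z)&=&\frac12\sum_r\left[\frac12+n_B(\omega_r)\right]U_{abcd}R^r_{dc}
-\frac12\sum_{r,r'}\frac{n_B(\omega_r)-n_B(\omega_{r'})}{\omega_{r'}-\omega_r-z}\,U_{acd}R^{r'}_{de}U_{bef}R^r_{fc}\nonumber\\
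&&-N_cg^2\sum_{r,r'}\frac{n_F(\epsilon_r)-n_F(\epsilon_{r'})}{\epsilon_{r'}-\epsilon_r-z}\,\text{tr}\left(Y_a{\cal P}_{r'}Y_b{\cal P}_r\right).
\end{eqnarray}

The generator $\ell_{13}-i\ell_{23}$ either flips $\eta$, or changes one neutral and one mixed meson quantum. For $\Delta\neq0$ the quark transitions obey $E_+-E_-<\mu<E_++E_-$. A meson transition at energy $\mu$ would require a root $z^2=(E_\pi\pm\mu)^2$ of (\ref{cubic}). At these points the square bracket vanishes, but the last term does not when $U_k''\Delta\neq0$ and $E_\pi>\mu$. Hence there is no transition at $\omega_{ji}=\mu$.

In the normal phase the energy dependent part of $\Pi_{\pi_+}$ is $-b(\nu)$, with
\begin{equation}
b(\nu)=4N_cg^2\sum_\pm\frac{1-2n_F(E_q\mp\mu_I)}{2E_q\mp\nu}
+\frac{4\sigma^2U_k''^2}{E_\sigma E_\pi}\sum_\pm\left[\frac{1+N_\sigma+N_\pm}{E_\sigma+E_\pi\mp\nu}+\frac{N_\mp-N_\sigma}{E_\sigma-E_\pi\mp\nu}\right],
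\end{equation}
where $N_\sigma=n_B(E_\sigma)$ and $N_\pm=n_B(E_\pi\mp\mu)$.

The quark part of $b(\mu)-b(0)$ is $2N_cg^2(\mu_I/E_q)[f(E_q-\mu_I)-f(E_q+\mu_I)]$, where $f(x)=\tanh(x/2T)/x=2T\sum_{\omega_F}(\omega_F^2+x^2)^{-1}$. With $G_\sigma^{-1}=\omega_B^2+E_\sigma^2$ and $G_+^{-1}=E_\pi^2-(i\omega_B+\mu)^2$, the meson part of $b$ equals $16\sigma^2U_k''^2\,T\sum_{\omega_B}G_\sigma G_+$ at $\nu=\mu$ and $4U_k''\,T\sum_{\omega_B}(G_+-G_\sigma)$ at $\nu=0$. Taking the differences and dividing by $\mu^2$ gives (\ref{Z}).

\end{document}
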